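\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\nash}{\mathit{NASH}}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\maj}{maj}

\title{A Characterization of Nash Equilibrium\\ on Restricted Classes of Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandl and Brandt showed that, on the class of all finite games, Nash equilibrium is the only nonempty-valued solution concept that satisfies consequentialism, consistency, and rationality. We determine all linear classes of games, closed under cloning actions, on which this remains true. The only obstruction is a player who has a pure equilibrium strategy in every game of the class and is not isolated from the others. Such players can be read off a weighted graph. The characterization holds for zero-sum, polymatrix, two-team zero-sum, and undirected graphical games, and it fails for potential games. We also prove it for every open convex class closed under cloning, such as the games with payoffs in $(0,1)$. It fails for the games with payoffs in $[0,1]$.
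\end{abstract}

\noindent\textbf{Keywords:} Game theory, axiomatic characterization, Nash equilibrium, domain restrictions

\section{Introduction}

An axiom that relates behavior in different games becomes more demanding as more games are admitted. An analyst who only studies zero-sum games, or games on a fixed network, may accept such an axiom for these games and have no view on any others. Is she still committed to Nash equilibrium?

We ask this question for the three axioms of \citet{BB24}. They apply to solution concepts that assign a set of mixed strategy profiles to each game.
\begin{quote}
\textbf{Consequentialism.} If some actions have identical consequences for everyone, only their total probability matters.

\textbf{Consistency.} A profile that solves two games also solves their convex combinations.

\textbf{Rationality.} A strictly dominant action is never assigned probability zero.
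\end{quote}
Their main theorem states that a solution concept that satisfies these axioms and is total, that is, never returns the empty set, must return exactly the Nash equilibria. They observe that it returns \emph{only} equilibria on every class that is closed under cloning and convex combinations. Their proof that it returns \emph{all} equilibria is for the class of all games, and they leave open which other classes admit this conclusion. This is the half of the theorem that rules out equilibrium refinements.

Our main result answers the question for all linear classes. These include every class as above that is invariant under a common change of the unit of utility and under changes of its origin. If some player has a pure equilibrium strategy in every game of the class, then asking her not to randomize, except among clones, is compatible with the axioms. We show that whenever there is any proper total refinement that satisfies the axioms, there is one of this kind. We also identify the players in question. The resulting boundary is delicate. On a path of three players, with a common-interest game on one edge and a zero-sum game on the other, the characterization fails. It holds once a fourth player is attached to the zero-sum end by another common-interest edge.

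Our second result shows that linearity can be replaced by openness. The characterization holds on every open convex class that is closed under cloning, however small. For example, it fails for common-interest games, but for every $\eps>0$ it holds for the games in which the players' payoffs always differ by less than $\eps$.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:linear} treats linear classes and Section~\ref{sec:open} open classes. Section~\ref{sec:discussion} discusses the scope of the results. Two constructions are deferred to the Appendix.

\section{Related Work}\label{sec:related}

\citet{PT96} and \citet{NPRV96} characterize Nash equilibrium by a consistency condition that varies the set of players. \citet{Voo19} characterizes pure equilibrium, and \citet{Cre25} gives a choice-theoretic characterization. \citet{SSTW25} derive refinements of Nash equilibrium and of logit quantal response equilibrium from monotonicity, bracketing, and anonymity. \citet{Bra26} adapts the three axioms above to correlated strategies. Assuming also continuity and convex values, he characterizes correlated and coarse correlated equilibrium on the class of all games.

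Our constructions draw on several known ideas. Lemma~\ref{lem:team} is the team-maxmin theorem of \citet{vSK97}, in the version for independent adversaries that \citet{HMN24} use for polymatrix games. The latter also use an adversary to make one variable copy another, which resembles the contraction in Appendix~\ref{app:walks}. Our cycles generalize the three-player matching pennies game of \citet{Jor93}. Removing unwanted equilibria by duplicating or adding strategies is a theme of \citet{GW05} and \citet{GLP23}, where the index of an equilibrium is the obstruction.

The closest work is that of \citet{BB19,BB24}. The earlier paper shows that the axioms force maximin play in two-player zero-sum games. From the later paper we take the model, the inclusion in the set of equilibria (Lemmas~\ref{lem:mix} and~\ref{lem:subset}, reproved for completeness), and the plan of writing a game as a convex combination of games with a unique equilibrium. Their decomposition passes through games in which only one player has nonzero payoffs and through cyclic games, so it leaves most restricted classes. Ours stays within the class and exists on every linear class on which the characterization holds.

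\section{The Model}\label{sec:model}

The set of players is $N=\{1,\dots,n\}$. Action sets are nonempty finite subsets of a fixed infinite set, and we identify other finite sets with such subsets. A game on $A=A_1\times\dots\times A_n$ is a map $G\colon A\to\R^n$. A profile is an element of $\Delta A_1\times\dots\times\Delta A_n$, and $\nash(G)$ is the set of Nash equilibria of $G$. It is nonempty \citep{Nash51}.

We identify actions with unit vectors and extend $G$ multilinearly to $\prod_i\R^{A_i}$. Let $\kappa_i\colon X_i\to\R^{A_i}$, $i\in N$, be maps whose values have coordinate sum one. Then $G\circ\kappa$ is a game on $X$. For a profile $p$ on $X$, let $\kappa(p)$ have the components $\sum_x p_i(x)\kappa_i(x)$. If each $\phi_i$ is a surjection from $X_i$ onto $A_i$, then $G\circ\phi$ is a \emph{blow-up} of $G$, and $G$ is a \emph{blow-down} of $G\circ\phi$. Two actions $a_i,b_i$ are \emph{clones} if $G(a_i,\cdot)=G(b_i,\cdot)$.

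A \emph{domain} is a nonempty class $\cG$ of games that is closed under blow-ups, blow-downs, and convex combinations of games on the same action sets. We write $\cG(A)$ for its games on $A$. A domain $\cL$ is \emph{linear} if each $\cL(A)$ is a vector space. A solution concept $f$ on $\cG$ assigns a set of profiles $f(G)$ to each $G\in\cG$. It is \emph{total} if all these sets are nonempty.

\section{Characterization on Linear Domains}\label{sec:linear}

We state the axioms and the main theorem and then prove it, up to one construction that appears in Appendix~\ref{app:linear}.

\begin{definition}[Axioms]
A solution concept $f$ on a domain is \emph{nice} if it satisfies the following for all games in the domain.
\begin{enumerate}[label=(\roman*)]
\item \emph{Consequentialism:} for every blow-up $G\circ\phi$, $p\in f(G\circ\phi)$ if and only if $\phi(p)\in f(G)$.
\item \emph{Consistency:} $f(G)\cap f(G')\subseteq f(\lambda G+(1-\lambda)G')$ for $G,G'$ on the same action sets and $\lambda\in[0,1]$.
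\item \emph{Rationality:} if $p\in f(G)$ and $G_i(a_i,a_{-i})>G_i(b_i,a_{-i})$ for all $b_i\ne a_i$ and all $a_{-i}$, then $p_i(a_i)>0$.
\end{enumerate}
\end{definition}

On every domain, $\nash$ is total and nice. We say that \emph{the characterization holds} on a domain if it is the only such solution concept.

Fix a linear domain $\cL$. For nonempty $S\subseteq N$, let $W_S$ be the space of all $w\in\R^n$ such that the game $a\mapsto w\prod_{i\in S}u_i(a_i)$ is in $\cL$ for all action sets and all functions $u_i\colon A_i\to\R$. Note that $W_S\subseteq W_R$ if $R\subseteq S$. We write $W_i$ and $W_{ik}$ for $S=\{i\}$ and $S=\{i,k\}$.

A \emph{step} from $i$ to $k\neq i$ is a vector $w\in W_{ik}$ with $w_i\ne0$. Its \emph{ratio} is $w_k/w_i$. The \emph{interaction graph} has vertex set $N$ and an arc from $i$ to $k$ if there is such a step. By Lemma~\ref{lem:expansion} below, this means that the incentives of $i$ can depend on the action of $k$.

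\begin{definition}[Isolated and sheltered players]
Player $j$ is \emph{isolated} if $W_{jk}=\{0\}$ for all $k\ne j$ and $w_j\neq0$ for all nonzero $w\in W_j$. She is \emph{sheltered} if her strongly connected component $C$ in the interaction graph admits nonzero weights $(\alpha_i)_{i\in C}$ with $\alpha_j>0$ such that
\begin{enumerate}[label=(\roman*)]
\item $\alpha_iw_i=\alpha_kw_k$ for all distinct $i,k\in C$ and all $w\in W_{ik}$, and
\item no arc joins two members of $\{j\}\cup\{k\in C\colon\alpha_k<0\}$.
\end{enumerate}
\end{definition}

An isolated player faces a decision problem in which she is indifferent only between clones. In the component of a sheltered player, one team maximizes a potential and the other minimizes it. Her opponents interact neither with her nor with each other. A player who forms a component by herself is sheltered.

Finally, a game $G$ \emph{determines} a profile $p$ if $G$ is a blow-up $G'\circ\phi$ with $\nash(G')=\{\phi(p)\}$.

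\begin{theorem}\label{thm:linear}
For every linear domain $\cL$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\nash$ is the only total solution concept on $\cL$ that satisfies consequentialism, consistency, and rationality.
\item For each player who is not isolated, $\cL$ contains a game in which she randomizes in every equilibrium.
\item Every sheltered player is isolated.
\item For all $G\in\cL$ and $p\in\nash(G)$, there are a blow-up $G\circ\phi$ and a profile $\hat p$ with $\phi(\hat p)=p$ such that $G\circ\phi$ is a convex combination of games in $\cL$ that determine $\hat p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $n\ge2$.
\begin{enumerate}[label=(\roman*)]
\item The characterization holds for all games, for zero-sum games, for polymatrix games, for pairwise zero-sum polymatrix games on a fixed graph, and for zero-sum games between two fixed nonempty teams.
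\item Fix a directed graph on $N$, and consider the games in which each payoff depends only on the actions of the player and her out-neighbors. The characterization holds if and only if every vertex that is incident to an arc lies on a directed cycle. In particular, it holds for every undirected graph.
\item The characterization fails for exact potential games and for common-interest games.
\end{enumerate}
\end{corollary}

\begin{proof}
A player who has a step of negative ratio is not sheltered. In (i), every player has such a step or is isolated. In (ii), the interaction graph is the given graph, and each arc carries a step of ratio zero. So a player is sheltered if and only if she is on no cycle, and isolated if and only if she is incident to no arc. In (iii), no player is isolated and every game has a pure equilibrium.
\end{proof}

The first two lemmas hold on every domain. They are versions of the argument of \citet[Section~4]{BB24}.

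\begin{lemma}[Mixing actions]\label{lem:mix}
Let $f$ be nice on $\cG$ and $G\in\cG(A)$. For each $i$, let $\kappa_i\colon X_i\to\Delta A_i$ take values with rational coordinates whose supports cover $A_i$. Then $G\circ\kappa\in\cG$, and $\kappa(p)\in f(G)$ implies $p\in f(G\circ\kappa)$.
\end{lemma}

\begin{proof}
Let $M$ be a common denominator. Choose $\phi_i\colon X_i\times\mathbb Z_M\to A_i$ so that $\phi_i(x,\cdot)$ takes each value $a$ exactly $M\kappa_i(x)(a)$ times. For $s\in\mathbb Z_M^n$, put $\phi^s_i(x,m)=\phi_i(x,m+s_i)$. These maps are surjective. Let $\hat p_i$ be the product of $p_i$ and the uniform distribution. Then $\phi^s(\hat p)=\kappa(p)$ for all $s$, and the average of the games $G\circ\phi^s$ is the blow-up of $G\circ\kappa$ along the projection to $X$. Both claims follow.
\end{proof}

\begin{lemma}[Only equilibria are returned]\label{lem:subset}
If $f$ is nice on $\cG$, then $f\subseteq\nash$. If $f$ is also total and $G\in\cG$ determines $p$, then $p\in f(G)$.
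\end{lemma}

\begin{proof}
Suppose $p\in f(G)$ and $G_j(a_j,p_{-j})>G_j(p)$. For each $i$, choose a finite set $X_i$ of rational strategies close to $p_i$ that contains a strategy of full support and has $p_i$ in its convex hull. Add $a_j$ to $X_j$, and let $\kappa_i$ be the inclusion. There is a profile $\hat p$ on $X$ with $\kappa(\hat p)=p$ and $\hat p_j(a_j)=0$. By Lemma~\ref{lem:mix}, $\hat p\in f(G\circ\kappa)$. If the chosen strategies are close enough to $p$, then $a_j$ is dominant in $G\circ\kappa$, contradicting rationality. The second claim follows from the first and consequentialism.
\end{proof}

Next, we show that the spaces $W_S$ describe $\cL$ completely. The formula is the usual analysis-of-variance expansion.

\begin{lemma}[Expansion]\label{lem:expansion}
Let $G\in\cL(A)$. Then $G\circ\kappa\in\cL$ for all maps $\kappa_i\colon X_i\to\R^{A_i}$ whose values have coordinate sum one. Moreover, for every profile $p$,
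\begin{equation}\label{eq:expansion}
G(a)=G(p)+\sum_{\emptyset\ne S\subseteq N}\ \sum_{b\in A_S}w^{S,b}\prod_{i\in S}\bigl(\one[a_i=b_i]-p_i(b_i)\bigr),
\end{equation}
where $w^{S,b}=G((b_i-p_i)_{i\in S},p_{-S})\in W_S$.
\end{lemma}

\begin{proof}
It suffices to substitute for one player $i$ at a time, and we write $G[\kappa_i]$ for the result. Let $\phi\colon X_i\to A_i$ be any map, and let $c$ be a constant map with a value in the image of $\phi$. On the disjoint union of $X_i$ and two copies of $A_i$,
\[
G[\phi,c,c]=G[\phi,\mathrm{id},c]+G[\phi,c,\mathrm{id}]-G[\phi,\mathrm{id},\mathrm{id}].
\]
The games on the right are blow-ups of $G$, and the one on the left is a blow-up of $G[\phi]$. Hence $G[\phi]\in\cL$. The first claim follows since $G[\kappa_i]=\sum_\phi\bigl(\prod_x\kappa_i(x)(\phi(x))\bigr)G[\phi]$.

For \eqref{eq:expansion}, insert $a_i=p_i+\sum_{b_i}(\one[a_i=b_i]-p_i(b_i))(b_i-p_i)$ and expand. Finally, fix $S$, $b$, and functions $u_i$. For $R\subseteq S$, substitute $p_i+u_i(x_i)(b_i-p_i)$ for $i\in R$ and $p_i$ for $i\notin R$. The sum of the resulting games with signs $(-1)^{|S\setminus R|}$ is $w^{S,b}\prod_{i\in S}u_i$, so this game is in $\cL$.
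\end{proof}

The necessity of (iii) rests on the following fact, which goes back to \citet{vSK97}.

\begin{lemma}[Team maxmin]\label{lem:team}
Let $\Phi(x,y)$ be a real multilinear function of strategies $x=(x_i)_{i\in I}$ and $y=(y_k)_{k\in J}$ that is jointly affine in $y$. If $x^*$ maximizes $V(x)=\min_y\Phi(x,y)$, then there is a minimizer $y^*$ of $\Phi(x^*,\cdot)$ such that no player in $I$ can raise $\Phi$ by deviating from $(x^*,y^*)$.
\end{lemma}

\begin{proof}
The minimizers of $\Phi(x^*,\cdot)$ form a polytope $Y$. The function
\[
L(z,y)=\sum_{i\in I}\Phi(z_i-x_i^*,x^*_{-i},y)
\]
is affine in the profile $z$ and in $y$. By Danskin's formula, the derivative of $V$ at $x^*$ in direction $z-x^*$ is $\min_{y\in Y}L(z,y)$, so this number is at most zero. By the minimax theorem, some $y^*\in Y$ has $L(z,y^*)\le0$ for all $z$. Now let $z$ differ from $x^*$ in one component.
\end{proof}

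\begin{proposition}\label{prop:pure}
If $j$ is sheltered, every $G\in\cL$ has an equilibrium in which $j$ plays a pure strategy.
\end{proposition}

\begin{proof}
By \eqref{eq:expansion}, $G$ is a constant plus a sum of terms $w\prod_{i\in S}u_i$ with $w\in W_S$. Such a term affects the incentives of $i$ only if $i\in S$ and $w_i\neq0$. In that case, $i$ has an arc to every other member of $S$.

Let $C$ be the component of $j$, and let $U$ be the set of players outside $C$ who can be reached from $j$. No arc leaves $U$ or $U\cup C$. We can therefore construct an equilibrium by solving first for $U$, then for $C$, and then for the remaining players. The first and third problems have solutions by Nash's theorem.

For the second, fix the strategies of $U$. Let $\Phi$ be the sum, over all terms with $S\cap C\ne\emptyset$, of $\alpha_kw_k\prod_{i\in S}u_i$, where $k\in S\cap C$. The coefficient does not depend on the choice of $k$, and it is zero unless $S\subseteq U\cup C$. For $i\in C$, the difference $\alpha_iG_i-\Phi$ does not depend on the action of $i$. So the players in $I=\{i\colon\alpha_i>0\}$ maximize $\Phi$, and those in $J=\{k\colon\alpha_k<0\}$ minimize it.

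No nonzero term of $\Phi$ involves two members of $J\cup\{j\}$. Hence $\Phi$ is jointly affine in the strategies of $J$, and $V$ is affine in $x_j$. We may thus choose a maximizer $x^*$ of $V$ with $x_j^*$ pure and apply Lemma~\ref{lem:team}.
\end{proof}

For sufficiency, we need games that force everyone else to randomize. A game is \emph{pairwise} if it is a sum of games that each depend on the actions of at most two players. A \emph{rigid family} is a nonempty finite list of pairwise games in $\cL$ on the same action sets that sum to zero and all have the same unique equilibrium, which has full support.

\begin{proposition}\label{prop:rigid}
Every linear domain has a rigid family in which each player who is not sheltered has at least two actions.
\end{proposition}

The proof is in Appendix~\ref{app:linear}. By the two propositions, a player is sheltered if and only if she has a pure equilibrium strategy in every game of $\cL$. The last ingredient is a standard regularity argument.

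\begin{lemma}[Stability]\label{lem:stable}
If a pairwise game $H$ has a unique equilibrium $\pi$, and $\pi$ has full support, then all games in an open neighborhood of $H$ have a unique equilibrium.
\end{lemma}

\begin{proof}
Let $F_G(q)$ list the payoff differences $G_i(a_i-b_i,q_{-i})$ for all $i,a_i,b_i$. On the set of profiles, $F_H$ is affine. It is injective, since otherwise it would have further zeros near $\pi$, and these would be equilibria. For $G$ near $H$, the Lipschitz constant of $F_G-F_H$ is small, so $F_G$ is injective as well. All equilibria of such a game are near $\pi$. They therefore have full support and are zeros of $F_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(i)$\Rightarrow$(ii). Let $f^j(G)$ consist of the equilibria $p$ in which all actions in $\supp p_j$ are clones of each other. Two actions are clones in a blow-up if and only if their images are equal or clones. Moreover, actions that are clones in two games are clones in their convex combinations. So $f^j$ is nice. If (ii) fails for $j$, then $f^j$ is total. Since $j$ is not isolated, $\cL$ contains a game $w\,a_ja_k$ with $k\neq j$ and $w\ne0$, or a game $w\,a_j$ with $w\ne0$ and $w_j=0$, where all actions are $\pm1$. The uniform profile is an equilibrium of this game that $f^j$ omits.

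(ii)$\Rightarrow$(iii) follows from Proposition~\ref{prop:pure}, and (iv)$\Rightarrow$(i) follows from Lemma~\ref{lem:subset}, consistency, and consequentialism.

(iii)$\Rightarrow$(iv). We split $G$ into simple terms and add to each a large multiple of a rigid family. Let $\cH$ be given by Proposition~\ref{prop:rigid}, with action sets $D_i$ and equilibrium $\pi$. The set $I=\{i\colon|D_i|\ge2\}$ contains all players who are not isolated. For $i\in I$, fix $d_i^0\in D_i$, put $\rho_i=\pi_i(d_i^0)$, and let $\pi_i'$ be $\pi_i$ conditioned on $D_i'=D_i\setminus\{d_i^0\}$.

For $H\in\cH$ and a profile $r$ on $D$, define $H^r(d)=H((d_i-r_i+\pi_i)_{i\in N})$. These games are in $\cL$ and sum to zero, and in each of them every player is indifferent among all actions against $r$. Choose $\eta>0$ below all $\rho_i$ and $1-\rho_i$, and so small that each $H^r$ lies in the neighborhood from Lemma~\ref{lem:stable} whenever
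\begin{equation}\label{eq:r}
r_i=s_id_i^0+(1-s_i)\pi_i'\quad\text{with}\quad|s_i-\rho_i|\le\eta\qquad(i\in I).
\end{equation}

Let $G\in\cL(A)$ and $p\in\nash(G)$. After a blow-up, we may assume that every action has probability at most $\eta$. For $i\in I$, call $B\subseteq A_i$ \emph{suitable} if $|p_i(B)-\rho_i|\le\eta$. Suitable sets are nonempty and proper. For each $b\in A_i$, there is a set $B\not\ni b$ such that $B$ and $B\cup\{b\}$ are suitable: collect other actions until their probability first reaches $\rho_i-\eta$. Hence each factor in \eqref{eq:expansion} that belongs to a player in $I$ is a difference of two functions $\one_B-p_i(B)$ with $B$ suitable.

Choose $w^i\in W_i$ with $w^i_i=1$ if possible, and let $w^i=0$ otherwise. Put $\ell_i(a_i)=G_i(a_i,p_{-i})-G_i(p)$. Subtracting the game $w^i\ell_i$ from the terms of \eqref{eq:expansion} with $S=\{i\}$ leaves coefficients in $W_i$ whose $i$th coordinate is zero. Consequently, $G$ is the sum of the constant game $G(p)$, the games $w^i\ell_i$, and finitely many games
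\begin{equation}\label{eq:term}
T(a)=w\prod_{i\in S}\bigl(\one_{B_i}(a_i)-p_i(B_i)\bigr),\qquad 0\ne w\in W_S,
\end{equation}
where either $|S|\ge2$, or $S=\{i\}$ and $w_i=0$. In both cases no member of $S$ is isolated, so $S\subseteq I$ and the sets $B_i$ can be taken to be suitable.

For $i\in I$, replace $A_i$ by $A_i\times D_i'$ and $p_i$ by $\hat p_i=p_i\otimes\pi'_i$. For $i\notin I$, put $\hat p_i=p_i$. Regard all summands as games on these larger sets. The constant game determines $\hat p$. So does $w^i\ell_i$: it is a blow-up of the game in which $i$ chooses a value of $\ell_i$ and nobody else has a choice, and $p_i$ is supported on the maximizers of $\ell_i$.

Now consider a game $T$ as in \eqref{eq:term}, and choose suitable sets $B_i$ for $i\in I\setminus S$ too. For $i\in I$, let $\psi_i(a,d)=d_i^0$ if $a\in B_i$ and $\psi_i(a,d)=d$ otherwise. For $i\notin I$, let $\psi_i$ be constant. Each $\psi_i$ maps onto $D_i$, and $r=\psi(\hat p)$ satisfies \eqref{eq:r} with $s_i=p_i(B_i)$. We have $T=T'\circ\psi$ for $T'(d)=w\prod_{i\in S}(\one[d_i=d_i^0]-s_i)$. In $T'$, all players are indifferent against $r$. So for large $\lambda$, $r$ is the unique equilibrium of $T'+\lambda H^r$ for every $H\in\cH$. The games $(T'+\lambda H^r)\circ\psi$ determine $\hat p$, and their average is $T$.

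Thus the blow-up of $G$ is a positive linear combination of games in $\cL$ that determine $\hat p$. Multiplying these games by a positive number makes the combination convex.
\end{proof}

\section{Characterization on Open Domains}\label{sec:open}

The preceding proof uses games with very large payoffs. We now show that these can be avoided.

A domain $\cG$ is \emph{open in} a linear domain $\cL$ if each $\cG(A)$ is an open subset of $\cL(A)$. Call $\cL$ \emph{flexible} if every player $i$ has a partner $k\ne i$ such that $\{(w_i,w_k)\colon w\in W_{ik}\}=\R^2$. For $n\ge2$, the class of all games is flexible. So are polymatrix games, graphical games on an undirected graph without isolated vertices, and, for $n\ge3$, zero-sum games.

\begin{theorem}\label{thm:open}
Let $\cG$ be a domain that is open in a flexible linear domain. Then $\nash$ is the only total solution concept on $\cG$ that satisfies consequentialism, consistency, and rationality.
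\end{theorem}

In particular, for $n\geq2$ and every nonempty open convex set $Q\subseteq\R^n$, the characterization holds for the games whose payoff vectors lie in $Q$. The theorem of \citet{BB24} is the case $Q=\R^n$.

The proof is in Appendix~\ref{app:open}. The players play $K$ copies of the game and receive their average payoff. Each player is audited by her partner in at most one copy. A fine of order $1/K$ is then large compared with the stakes in that copy, yet small enough to keep the game in $\cG$.

The next two remarks show that neither hypothesis of Theorem~\ref{thm:open} can be dropped. Both domains contain, for each player, a matching pennies game that forces her to randomize. So they also show that the implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:linear} does not extend to all domains.

\begin{remark}[Closed payoff intervals]
Let $n\ge2$, and consider the games with payoffs in $[0,1]$. In the game $G^\circ$, players 1 and 2 have two actions each and receive 1 if they match. The other players have one action, and all other payoffs are 0. On blow-ups of $G^\circ$, let $f$ return the profiles that map to a pure equilibrium of $G^\circ$. Elsewhere, let $f=\nash$. This solution concept is total and satisfies consequentialism and rationality. It is consistent because blow-ups of $G^\circ$ are extreme points of the domain.
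\end{remark}

\begin{remark}[A weak adversary]\label{rem:weak}
Let $n=3$, and let $\cL$ consist of the games $(\Phi,\Phi,-\Phi)$. The characterization holds on $\cL$ by Corollary~\ref{cor:examples}. Let $\cG$ be the open subdomain in which changing the action of player 3 always changes $\Phi$ by less than 1. Let $f$ return the equilibria $p$ with $\Phi(p)\ge\max\Phi-1$. It is total by Lemma~\ref{lem:team}. It is nice because $\max\Phi$ is convex in $\Phi$ and unaffected by cloning. But it omits the uniform equilibrium of the binary game with $\Phi(a)=4\cdot\one[a_1=a_2]$.
\end{remark}

\section{Discussion}\label{sec:discussion}

\paragraph{Linearity}
Every domain that is invariant under $G\mapsto tG+c$, for all $t>0$ and $c\in\R^n$, is linear. Indeed, it is closed under sums, and the sum of all relabelings of a game $G$ is a constant game. So $-G$ differs by a constant from the sum of the other relabelings. Theorem~\ref{thm:linear} therefore covers all domains with this invariance.

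\paragraph{Signed networks}
Fix a connected graph with at least one edge. Let each edge carry either an arbitrary common-interest game or an arbitrary zero-sum game, according to a fixed labeling. If some cycle has an odd number of zero-sum edges, no weights $\alpha$ exist and the characterization holds. Otherwise, the players split into two teams, with exactly the zero-sum edges running between them. The characterization then fails if and only if some player has no zero-sum edge and the opposing team, which may be empty, has no internal edge. The two paths in the Introduction are instances.

\paragraph{Arbitrary domains}
We do not have a criterion for domains that are covered by neither theorem. Remark~\ref{rem:weak} shows that even for relatively open domains, the answer does not depend on the linear span alone.

\appendix
\section*{APPENDIX}

\section{Omitted Proof From Section~\ref{sec:linear}}\label{app:linear}

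We prove Proposition~\ref{prop:rigid}. We first reduce it to a problem in which each player may act through several independent agents. We then place such agents along walks in the interaction graph.

\subsection{Reduction to Systems of Agents}

The following lemma uses a small perturbation to select one point from a polytope of equilibria. It is used again in Appendix~\ref{app:open}.

\begin{lemma}[Tie-breaking]\label{lem:tie}
Let $\Gamma$ be a game on $Y$, let $q^*$ be a profile, and put $Y_i^+=\supp q_i^*$. For each $i$, let $T_i$ be a linear space of vectors that are supported on $Y_i^+$ and have coordinate sum zero, and put $P_i=(q_i^*+T_i)\cap\Delta Y_i$. Let $Z$ be a sum of games of the form
\[
q\mapsto w\,\langle g,q_i-q_i^*\rangle\langle g',q_k-q_k^*\rangle\qquad(i\ne k,\ g\in T_i,\ g'\in T_k,\ w\in\R^n).
\]
Assume the following.
\begin{enumerate}[label=(\alph*)]
\item Every equilibrium of $\Gamma$ lies in $P=\prod_iP_i$, and the pure best responses of each player $i$ to it lie in $Y_i^+$.
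\item $\Gamma_i(v,y_{-i})=0$ for all $i$, $v\in T_i$, and $y_{-i}\in Y^+_{-i}$.
\item If each player $i$ is confined to $P_i$, then $Z$ has no equilibrium other than $q^*$.
\end{enumerate}
Then $\nash(\Gamma+\eta Z)=\{q^*\}$ for all sufficiently small $\eta>0$.
\end{lemma}

\begin{proof}
Let $q^\eta\in\nash(\Gamma+\eta Z)$ converge to $\bar q$ along a sequence $\eta\to0$. Then $\bar q\in\nash(\Gamma)\subseteq P$, and by (a), $q^\eta$ is eventually supported on $Y^+$. Take $q_i'\in P_i$ with support $Y_i^+$, and put $v=q_i'-\bar q_i\in T_i$. Eventually $q_i^\eta+v$ is a strategy, so (b) gives $Z_i(v,q^\eta_{-i})\le0$. Hence $Z_i(v,\bar q_{-i})\le0$. Such $q_i'$ are dense in $P_i$, so $\bar q=q^*$ by (c).

It follows that for small $\eta$, every equilibrium $q$ of $\Gamma+\eta Z$ has support exactly $Y^+$. Indifference and (b) give $Z_i(v,q_{-i})=0$ for all $v\in T_i$. Let $x_i$ be the orthogonal projection of $q_i-q_i^*$ on $T_i$. For small $s>0$, we have $q^*+sx\in P$ and $Z_i(v,(q^*+sx)_{-i})=sZ_i(v,q_{-i})=0$ for all $v\in T_i$. So $x=0$ by (c). Every term of $Z$ then vanishes at $q$ and after any unilateral deviation. Thus $q\in\nash(\Gamma)\subseteq P$, and $q-q^*=x=0$.
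\end{proof}

A \emph{system} consists of finitely many agents and links. Each agent $v$ has an owner $o(v)\in N$ and a finite set $E_v$ of at least two actions. A link joins two agents $v,v'$ with different owners. It is given by a vector $w\in W_{o(v)o(v')}$ and functions $g\colon E_v\to\R$ and $g'\colon E_{v'}\to\R$, each of whose values sum to zero. It pays $w_{o(v)}gg'$ to $v$ and $w_{o(v')}gg'$ to $v'$. The system is \emph{rigid} if uniform play is the only equilibrium of the resulting game among the agents.

A finite sequence of rigid systems is \emph{admissible} if a player who owns several agents in one system always owns an agent in an earlier one. It \emph{covers} the players who own an agent in some system.

\begin{lemma}[From agents to players]\label{lem:stack}
For every admissible sequence, there is a rigid family in which each covered player has at least two actions.
\end{lemma}

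\begin{proof}
Let $\cH$ be a rigid family on $D$ with equilibrium $\pi$. Consider a rigid system in which each player $i$ owns at most $|D_i|$ agents. We incorporate it into $\cH$ as follows. Assign distinct actions $d_v\in D_i$ to the agents of $i$, and replace $d_v$ by a set $E_v$ of clones. This defines a blow-up map $\phi$. Let $q^*$ arise from $\pi$ by spreading the probability of $d_v$ uniformly over $E_v$, and let $T_i$ be the kernel of the linear extension of $\phi_i$.

For a function $g$ on $E_v$ from a link, let $\hat g$ equal $g/\pi_{o(v)}(d_v)$ on $E_v$ and zero elsewhere. Then $\hat g\in T_{o(v)}$, and $\hat g$ has mean zero under $q^*$. Let $Z\in\cL$ be the sum of the games $w\hat g\hat g'$ over all links.

For $H\in\cH$, the game $\Gamma=H\circ\phi$ satisfies (a) and (b) of Lemma~\ref{lem:tie}. Choosing a point in $P_i$ means choosing a strategy for each agent of $i$. Up to terms that she cannot affect, her payoff in $Z$ is the sum of their payoffs, and no link joins two of them. So (c) follows from rigidity of the system.

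The same applies to the game $Z^\tau$ obtained by permuting the actions of each agent $v$ by some $\tau_v$. These games sum to zero over all $\tau$. For small $\eta$, the games $H\circ\phi+\eta Z^\tau$ thus form a rigid family. Each owner has gained at least one action.

Now start from the zero game with one action per player. Incorporate the systems in order, each $L$ times, where $L$ is the largest number of agents in any of them. By admissibility, the players always have enough actions.
\end{proof}

\subsection{Cycles and Paths}\label{app:walks}

A \emph{walk} is a sequence of steps, each starting at the player where the previous one ends. Its ratio is the product of their ratios. Given a walk, we create an agent with actions $\pm1$ for each visit to a player. Each step gives a link, with $g$ and $g'$ the identity. The agents form a path. If the walk is closed, we may instead identify the first and last agent and obtain a cycle.

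Let $x_t\in[-1,1]$ be the mean action of agent $t$. Link $t$ pays $\beta_tx_tx_{t+1}$ to agent $t$ and $\gamma_tx_tx_{t+1}$ to agent $t+1$, where $\beta_t\ne0$ and $\gamma_t/\beta_t$ is the ratio of the step. We may \emph{scale} each pair $(\beta_t,\gamma_t)$ by any nonzero number. The marginal payoff of agent $t$ is
\[
F_t=\beta_tx_{t+1}+\gamma_{t-1}x_{t-1},
\]
with absent terms omitted at the ends of a path. She best responds if and only if $F_t=0$ or $x_t=\sgn F_t$.

\begin{lemma}[Cycles]\label{lem:cycle}
If the ratio of a closed walk has absolute value less than one, its cycle can be scaled to be rigid.
\end{lemma}

\begin{proof}
Choose $\lambda_t>|\gamma_t/\beta_t|$ with $\prod_t\lambda_t=1$. Scale so that $|\beta_{t+1}|=\lambda_t|\beta_t|$ for all $t$ and $\prod_t\beta_t<0$. Then $|\gamma_{t-1}|<|\beta_t|$. In equilibrium, $|x_{t+1}|=1$ implies $x_t=\sgn(\beta_t)x_{t+1}$, and going around the cycle gives a contradiction. So all agents randomize, and all $F_t$ vanish. Choosing $t$ with $|x_{t+1}|$ maximal shows that $x=0$.
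\end{proof}

Call a step or link \emph{cooperative} if its ratio is positive and \emph{competitive} if it is negative. For a walk with nonzero ratio, the \emph{sign} of an agent is the sign of the ratio of the walk up to that agent. The walk is \emph{balanced} if the signs of the agents on its path sum to zero.

\begin{lemma}[Paths]\label{lem:path}
The path of a balanced walk can be scaled to be rigid.
\end{lemma}

\begin{proof}
We use induction on the length, for arbitrary nonzero coefficients. Since the path is balanced, some link $t$ is competitive. Suppose first that links $t-1$ and $t+1$ exist. Scale these three links, in order, by $\mu L$, $L^2$, and $L$, where $\mu\neq0$ is arbitrary and $L$ is sufficiently large.

If agents $t$ and $t+1$ best respond, then $|x_{t+1}|=1$ implies $x_t=\sgn(\beta_t)x_{t+1}$, and $|x_t|=1$ implies $x_{t+1}=\sgn(\gamma_t)x_t$. As $\beta_t\gamma_t<0$, both agents randomize. Their indifference gives
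\[
x_{t+1}=-\frac{\mu\gamma_{t-1}}{L\beta_t}\,x_{t-1},\qquad
x_t=-\frac{\beta_{t+1}}{L\gamma_t}\,x_{t+2}.
\]
The other agents' marginal payoffs are therefore those of the path in which agents $t-1$ and $t+2$ are joined directly by a link with coefficients
\[
-\mu\left(\frac{\beta_{t-1}\beta_{t+1}}{\gamma_t},\ \frac{\gamma_{t-1}\gamma_{t+1}}{\beta_t}\right).
\]
We call this \emph{contracting} link $t$. The ratio of the new link is the product of the three old ratios, and its scale is arbitrary. The shorter path is balanced, so by induction it has a rigid scaling. This fixes $\mu$, and we then choose $L$. In equilibrium, the remaining means are zero, and hence so are $x_t$ and $x_{t+1}$.

If link $t$ is at an end of the path, scale the rest of the path, if any, to be rigid, and then make link $t$ sufficiently large. Again both of its agents randomize. Indifference of the outer agent makes the mean of the inner agent zero. So the rest of the path is unaffected and has all means zero. Indifference of the inner agent then makes the mean of the outer agent zero.
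\end{proof}

\subsection{Covering the Players Who Are Not Sheltered}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Admissible sequences can be concatenated. By Lemma~\ref{lem:stack}, it suffices to show that each player $j$ is sheltered or covered by an admissible sequence. All walks below stay in her component $C$.

\medskip\noindent\textbf{Case 1.} \emph{Some closed walk has a ratio of absolute value less than one.}
The walk splits into closed walks without repeated players, and one of these has the same property. Its rigid cycle from Lemma~\ref{lem:cycle} starts the sequence. Let $R$ be the set of players covered so far, which is strongly connected. If $R\ne C$, there is a walk that leaves $R$, visits some players outside $R$ once each, and returns to $R$. Close it within $R$, going around the first cycle so often that the ratio has absolute value less than one. Append the resulting rigid cycle, and repeat until $R=C$.

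\medskip
From now on, assume that Case 1 does not apply. Every step lies on a closed walk, so no step has ratio zero. Each step can thus be reversed, using the same vector, which inverts its ratio. It follows that every closed walk has ratio $\pm1$. A \emph{bridge} is a walk that consists of a cooperative step, an odd number of competitive steps, and another cooperative step. Bridges are balanced.

\medskip\noindent\textbf{Case 2.} \emph{There is a competitive step from $j$.}
This step is a balanced walk between two distinct players, and Lemma~\ref{lem:path} applies.

\medskip\noindent\textbf{Case 3.} \emph{There is a bridge.}
Begin with the two-agent systems of its competitive steps. They cover the owners of its inner agents. If its end agents $1$ and $m$ have different owners, append its rigid path.

If they have the same owner, the bridge is closed and has ratio $-1$. Merge the two end agents into one agent with three actions, at which $(x_1,x_m)$ equals $(1,0)$, $(0,1)$, and $(-1,-1)$. Contract the inner agents in consecutive pairs. This gives a scaling for which, in equilibrium, the inner means are linear in $(x_1,x_m)$ and $(F_1,F_m)=(\beta x_m,-\beta x_1)$ for some $\beta\ne0$. The merged agent therefore earns $F_1x_1+F_mx_m=0$. She maximizes a linear function over a triangle with the origin in its interior, so $F_1=F_m=0$. Thus $x=0$, and the system is rigid. Append it.

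The set $R$ of covered players is connected and contains the bridge. If $R\ne C$, take $i\in C\setminus R$ with a step into $R$. Choose a walk with an even number of agents that starts with this step, stays in $R$, and traverses the bridge. The agents of one cooperative step of the bridge both have sign $+1$, and those of the other both have sign $-1$. Going back and forth along one of these steps changes the sum of signs by $+2$ or $-2$, respectively. So the walk can be made balanced, and it still visits $i$ only once. Append its rigid path, and repeat until $R=C$.

\medskip\noindent\textbf{Case 4.} \emph{None of the above.}
Every walk from $j$ starts with a cooperative step. If it also ends with one, its ratio is positive, since otherwise it would contain a bridge. In particular, closed walks at $j$ have ratio 1. So all walks from $j$ to $i$ have the same ratio, which we denote by $1/\alpha_i$, with $\alpha_j=1$. These weights satisfy $\alpha_iw_i=\alpha_kw_k$ for all $w\in W_{ik}$. A step between two players of negative weight would be cooperative and would end a walk from $j$ with negative ratio. A step between $j$ and such a player would be competitive. Neither is possible, so $j$ is sheltered.
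\end{proof}

\section{Omitted Proof From Section~\ref{sec:open}}\label{app:open}

Let $\cG$ be open in a flexible linear domain $\cL$, and let $f$ be total and nice on $\cG$. Averaging a game over all relabelings shows that $\cG$ contains a constant game. After translating $\cG$ and $f$ by this constant, we may assume that $\cG$ contains the zero games. No player is sheltered in $\cL$, so statement (iv) of Theorem~\ref{thm:linear} holds for $\cL$.

The first lemma makes up for the absence of a continuity axiom.

\begin{lemma}[Limits]\label{lem:limit}
Let $G^M\in\cG(X)$ converge to $G'$, and let $p\in f(G^M)$ for all $M$. Suppose that every pure best response to $p$ in $G'$ is also one in every $G^M$. Then $\theta G'\in\cG$ and $p\in f(\theta G')$ for all $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:subset}, $p\in\nash(G')$. Let $F$ consist of the games in $\cL(X)$ in which all pure best responses to $p$ in $G'$ are best responses to $p$. This is a polyhedral cone with $G'$ in its relative interior, and $p$ is an equilibrium of each of its members.

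The set $F_0=\{T\in F\cap\cG\colon p\in f(T)\}$ is convex and contains zero. For $T\in F$, scale down the decomposition from Theorem~\ref{thm:linear}(iv) until all its games are in $\cG$. Lemma~\ref{lem:subset} then shows that $\eps T\in F_0$ for small $\eps>0$. Since $F$ is finitely generated, $F_0$ contains a neighborhood of zero in $F$. So $\eps G'$ is in the relative interior of $F_0$ for small $\eps$, while $G'$ is in its closure. By convexity, $\theta G'\in F_0$ for all $\theta\in(0,1)$.
\end{proof}

The second lemma keeps the audits inside $\cG$. Small payoffs alone would not suffice, because the action sets grow.

\begin{lemma}[Small audits]\label{lem:small}
Let $w\in W_{ij}$ and $\eps>0$. The following holds for all sufficiently large odd $K$ and all action sets $Y$. If $u\colon Y_i\to[-1,1]^K$ is arbitrary and every value of $\zeta\colon Y_j\to\{0,1\}^K$ has at most one nonzero coordinate, then the game $\frac1K w\,\langle u(y_i),\zeta(y_j)\rangle$ is in $\eps\cG$.
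\end{lemma}

\begin{proof}
There is $\lambda>0$ such that $\lambda w\,g(y_i)g'(y_j)\in\cG$ for all $Y$ and all functions $g,g'$ with values in $[-1,1]$. Indeed, by convexity it suffices to consider the values $\pm1$. Such games are blow-ups of finitely many games, and $\cG$ is open and contains zero.

Let $\maj\colon[-1,1]^K\to[-1,1]$ be the multilinear extension of the majority function, and let $\sigma$ be uniform on $\{\pm1\}^K$. Then
\[
\mathbb E\bigl[\sigma_k\maj(\sigma_1u_1,\dots,\sigma_Ku_K)\bigr]=c_Ku_k,\qquad
c_K=2^{1-K}\binom{K-1}{(K-1)/2}\sim\sqrt{\frac2{\pi K}}.
\]
For $u\in\{\pm1\}^K$, this holds because $c_K$ is the probability that the other coordinates are tied. It extends to all $u$ by multilinearity. Hence
\[
\tfrac1K\langle u,\zeta\rangle=\tfrac1{Kc_K}\,\mathbb E\bigl[\maj(\sigma_1u_1,\dots,\sigma_Ku_K)\,\langle\sigma,\zeta\rangle\bigr].
\]
As $|\langle\sigma,\zeta\rangle|\le1$ and $Kc_K\to\infty$, the claim follows.
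\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
By Lemma~\ref{lem:subset}, $f\subseteq\nash$. Let $G\in\cG(A)$ and $p\in\nash(G)$. We show that $p\in f(\theta G)$ for all $\theta\in(0,1)$. This suffices, since it can be applied to $G/\theta$, which is in $\cG$ for $\theta$ close to 1.

\medskip\noindent\textbf{Step 1: Perturbing the equilibrium.}
Let $B_i$ be the set of pure best responses of $i$ to $p$. For a large integer $M$, let $r_i$ mix $p_i$ with weight $1-1/M$ and the uniform distribution on $B_i$ with weight $1/M$. Put $\tilde G(a)=G((a_i-r_i+p_i)_{i\in N})$. Then $\tilde G\in\cL$, the best responses of $i$ to $r$ in $\tilde G$ are exactly $B_i=\supp r_i$, and $\tilde G\to G$ as $M\to\infty$. Fix $\theta_0\in(0,1)$ such that $\tilde G\in(1-\theta_0)\cG$ for all large $M$.

For $b\in B_i$, define a function on $A_i$ by
\[
h_{i,b}(a)=\one[a=b]+2\cdot\one[a\notin B_i]-r_i(b).
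\]
It is bounded by 2 in absolute value and has mean zero under $r_i$. Suppose that a profile $q$ on $A$ satisfies $h_{i,b}(q_i)\le e$ for all $i$ and $b$. Summing over $b$ gives $(2|B_i|-1)\,q_i(A_i\setminus B_i)\le|B_i|e$, so $q_i(A_i\setminus B_i)\le e$. Also $q_i(b)-r_i(b)\le e$ for $b\in B_i$. Since $\tilde G_i(q_i-r_i,r_{-i})\le0$, multilinearity yields
\begin{equation}\label{eq:quadratic}
\|q_i-r_i\|_1\le4|A_i|e\qquad\text{and}\qquad\tilde G_i(q_i-r_i,q_{-i})\le ce^2
\end{equation}
for a constant $c>0$ that depends only on $G$. Put $t=4c+1$.

\medskip\noindent\textbf{Step 2: The audit game.}
Let $\iota(i)$ be a partner of $i$. Choose $w^i,\bar w^i\in W_{i\iota(i)}$ whose coordinates at $(i,\iota(i))$ are $(1,0)$ and $(0,1)$, respectively. Let $[K]=\{1,\dots,K\}$. An action $y_j\in Y_j$ consists of actions $a_j^1,\dots,a_j^K\in A_j$ and, for each $i$ with $\iota(i)=j$, an audit $z_i\in([K]\times B_i)\cup\{\emptyset\}$. Let $Y_j^+$ be the set of actions with all $a_j^k\in B_j$. Define
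\[
\Gamma(y)=\frac1K\sum_{k}\tilde G(a^k)+\frac1K\sum_{i}\sum_{k}\sum_{b\in B_i}\one[z_i=(k,b)]\,h_{i,b}(a_i^k)\,\bigl(2^{-k}\bar w^i-tw^i\bigr).
\]
The first sum, with its factor $1/K$, is in $(1-\theta_0)\cG$. Apply Lemma~\ref{lem:small} for each $i$ and $b$ with the vectors $2\bar w^i$ and $-2tw^i$. It allows us to fix $K$, independently of $M$, so that the second part is in $\theta_0\cG$. Thus $\Gamma\in\cG$. Each player's payoff is additively separable in the components of her own action.

Let $q\in\nash(\Gamma)$, and let $q_i^k$ be the distribution of $a_i^k$. We claim that $q_i^k=r_i$ for all $i$ and $k$. Put $\mu=\max_{i,k,b}2^{-k}h_{i,b}(q_i^k)$. By \eqref{eq:quadratic}, it suffices to rule out $\mu>0$.

Suppose that $\mu>0$ is attained for player $i$. Her partner then only uses audits $(k,b)$ with $h_{i,b}(q_i^k)=2^k\mu$. Let $\xi_k$ be the probability that copy $k$ is audited, so that $\sum_k\xi_k=1$. If $i$ switches to $r_i$ in copy $k$, she saves a fine of $t\xi_k2^k\mu/K$. By \eqref{eq:quadratic} with $e=2^k\mu$, she loses at most $c(2^k\mu)^2/K$. Hence $t\xi_k\le c\,2^k\mu$. Moreover, $\xi_k>0$ implies $2^k\mu\le2$. Summing the geometric series gives $t\le4c$, a contradiction.

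So $q_i^k=r_i$. Indifference of $i$ on $B_i$ now implies that the probability of the audit $z_i=(k,b)$ does not depend on $b$. In each copy, an action outside $B_i$ earns strictly less than an action in $B_i$ and is fined at least as much. So all best responses to $q$ lie in the sets $Y_j^+$.

\medskip\noindent\textbf{Step 3: Breaking ties.}
Let $T_j$ consist of the vectors supported on $Y_j^+$ whose marginal on each $a_j^k$ is zero and whose marginal on each audit takes a value at $(k,b)$ that does not depend on $b$. Adding a clone of an action to $Y_j^+$ raises $\dim T_j$ by one and preserves the conclusions of Step 2. So we may assume that $\dim T_j=m\,(1+|\iota^{-1}(j)|)$ for all $j$ and some integer $m$.

Let $\nu_j$ be a distribution with support $Y_j^+$ under which each $a_j^k$ is uniform on $B_j$ and each audit is uniform. Let $\delta_j(a)$ be the action that plays $a$ in all copies and audits nothing. None of these objects depends on $M$. Put
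\[
q_j^*=(1-1/M)\,\delta_j(p_j)+(1/M)\,\nu_j.
\]
Its marginal on each copy is $r_j$, and its audit probabilities do not depend on $b$. So Step 2 gives condition (a) of Lemma~\ref{lem:tie}. Condition (b) follows from separability and the fact that $\sum_{b\in B_i}h_{i,b}$ vanishes on $B_i$.

Divide a basis of $T_j$ into a block $g^j_1,\dots,g^j_m$ and, for each $i\in\iota^{-1}(j)$, a block $\bar g^i_1,\dots,\bar g^i_m$. Define $Z\in\cL$ by
\[
Z(q)=\sum_i\sum_{l=1}^m(w^i-\bar w^i)\,\langle g^i_l,q_i-q_i^*\rangle\,\langle\bar g^i_l,q_{\iota(i)}-q^*_{\iota(i)}\rangle.
\]
Let $q$ be an equilibrium of $Z$ on $P$. The gains $Z_j(q_j-q_j^*,q_{-j})$ are nonnegative and sum to zero, so $q_j^*$ is also a best response in $P_j$. It lies in the relative interior of $P_j$, and hence $Z_j(v,q_{-j})=0$ for all $v\in T_j$. Since the chosen vectors form bases, all inner products in the formula for $Z(q)$ vanish, and $q=q^*$. This is condition (c).

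We can thus choose $\eta>0$ such that $\Gamma^M=\Gamma+\eta Z$ is in $\cG$, has the unique equilibrium $q^*$, and satisfies $\|\eta Z\|_\infty\le1/M$. By Lemma~\ref{lem:subset}, $q^*\in f(\Gamma^M)$.

\medskip\noindent\textbf{Step 4: Returning to $G$.}
Define
\[
X_j=\{(a,y)\in A_j\times Y_j\colon y\in Y_j^+\text{ or }a\notin B_j\},\qquad
\kappa_j(a,y)=(1-1/M)\,\delta_j(a)+(1/M)\,y.
\]
The supports of the values of $\kappa_j$ cover $Y_j$. The profile $\hat p$ with $\hat p_j=p_j\otimes\nu_j$ does not depend on $M$ and satisfies $\kappa(\hat p)=q^*$. By Lemma~\ref{lem:mix}, $G^M=\Gamma^M\circ\kappa$ is in $\cG$ and $\hat p\in f(G^M)$.

The games $\Gamma^M$ are uniformly bounded, and $\Gamma\circ\delta=\tilde G$. So $G^M$ converges to the blow-up $G\circ\psi$, where $\psi_j(a,y)=a$. The pure best responses to $\hat p$ in $G\circ\psi$ are the pairs $(a,y)$ with $a\in B_j$. For these, $\kappa_j(a,y)$ is supported on $Y_j^+=\supp q_j^*$, so they are best responses in $G^M$ as well. Lemma~\ref{lem:limit} gives $\hat p\in f(\theta G\circ\psi)$ for all $\theta\in(0,1)$, and consequentialism gives $p\in f(\theta G)$.
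\end{proof}

\end{document}
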